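# Langevin Monte Carlo from Newton's equation and Taylor's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dalalyan's Wasserstein bound for Langevin Monte Carlo. It keeps the original hypotheses, the whole step-size range and the exact contraction rate, and it uses no Brownian motion. One step of the algorithm is the second-order Taylor polynomial of a solution of Newton's equation, and the theorem follows by bounding the remainder. The constant drops from 1.82 to √2/3 ≈ 0.471; no constant below 0.414 is possible. As separate complements, we recover Dalalyan's noisy-gradient theorem and give a short proof, with a smaller constant, of the recent order-$h$ bias bound of Pedrotti and Whalley.

## 1. The theorem and its history

Let $f:\mathbb R^p\to\mathbb R$ be differentiable. Suppose that, for some $0<m\le M$ and all $x,y$,

$$
f(x)-f(y)-\nabla f(y)\cdot(x-y)\ge \tfrac m2|x-y|^2,\qquad |\nabla f(x)-\nabla f(y)|\le M|x-y|. \tag{1}
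$$

Let $\pi$ be the probability density proportional to $e^{-f}$. By (1), it has Gaussian tails. Langevin Monte Carlo (LMC) is the chain

$$
\theta_{k+1}=\theta_k-h\nabla f(\theta_k)+\sqrt{2h}\,\xi_{k+1},
$$

where the $\xi_k$ are independent standard Gaussian vectors, independent of $\theta_0$. Let $\nu_k$ be the law of $\theta_k$.

For a random vector $Z$, write $\|Z\|=(\mathbb E|Z|^2)^{1/2}$. The distance $W_2(\mu,\nu)$ is the infimum of $\|X-Y\|$ over all couplings $X\sim\mu$, $Y\sim\nu$. We assume $W_2(\nu_0,\pi)<\infty$, since the bounds are otherwise vacuous.

**Theorem 1.** Assume (1), let $0<h<2/M$, and put $c=\sqrt2/3$. For every $K\ge0$:

(a) if $h\le 2/(m+M)$, then
$$W_2(\nu_K,\pi)\le(1-mh)^K\,W_2(\nu_0,\pi)+c\,\frac Mm\sqrt{hp}\,;$$

(b) if $h\ge 2/(m+M)$, then
$$W_2(\nu_K,\pi)\le(Mh-1)^K\,W_2(\nu_0,\pi)+c\,\frac{Mh}{2-Mh}\sqrt{hp}\,.$$

### Previous results

With $c=1.82$, this is the main theorem of Dalalyan [1], which sharpened a bound of Durmus and Moulines [2]. Dalalyan and Karagulyan [3] obtained $c=7\sqrt2/6\approx1.65$. These proofs couple LMC to a stationary Langevin diffusion driven by the same Brownian motion; see [4] for a textbook account. This is the simplest earlier route to the full statement that I know.

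For $h\le1/M$, bounds of better order are known.

- Durmus, Majewski and Miasojedow [5] bound the asymptotic bias by $\sqrt{2Mhp/m}$, using gradient flows in Wasserstein space.
- Pedrotti and Whalley [6] bound it by $6Mh\sqrt{p/m}$ for $f\in C^2$. They combine the diffusion coupling with a Poisson equation solved by spectral calculus.

In another direction, Dalalyan and Karagulyan [7] refine the diffusion coupling to obtain bounds in terms of an average smoothness constant.

### What is new

The main contribution is the proof in Section 2, together with its constant. It compares an LMC step with a trajectory of an ordinary differential equation. The velocity along this trajectory is exactly standard Gaussian at all times, so the discretization error is bounded in one line.

Two ideas are borrowed. The scheme "contraction plus one-step error at stationarity" is that of [1, 2]. The link between LMC and Hamiltonian dynamics is also classical: an LMC step is the position update of one leapfrog step [8]. Comparison with the exact Hamiltonian flow has been used for the bias of unadjusted Hamiltonian Monte Carlo [9, 10] and for Metropolis acceptance rates [11, 12]. The framework of [10] includes a shifted form of LMC, for sufficiently small steps and with a prefactor on the initial error. I have not found the direct argument below in the literature.

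Section 4 contains the two complements. The proof of Theorem 1 does not use them.

## 2. Proof of Theorem 1

Put

$$
T(x)=x-h\nabla f(x),\qquad \gamma=\max(1-mh,\ Mh-1)\in[0,1),\qquad b=\tfrac{\sqrt2}{3}Mh^{3/2}\sqrt p .
$$

We show that if one LMC step takes the law $\nu$ to the law $\nu'$, then

$$
W_2(\nu',\pi)\le\gamma\,W_2(\nu,\pi)+b. \tag{2}
$$

Iterating (2) gives $W_2(\nu_K,\pi)\le\gamma^KW_2(\nu_0,\pi)+b/(1-\gamma)$. This is the theorem, because $\gamma=1-mh$ in case (a) and $\gamma=Mh-1$ in case (b).

Assume first that $f$ is smooth. By (1), $mI\preceq\nabla^2f\preceq MI$. The Jacobian $I-h\nabla^2f$ of $T$ therefore has norm at most $\gamma$, so $T$ is $\gamma$-Lipschitz.

**Newton's equation.** Let $(X,Y)$ be any coupling of $\pi$ and $\nu$, and let $\xi\sim N(0,I)$ be independent of it. Solve

$$
\ddot x(t)=-\nabla f(x(t)),\qquad x(0)=X,\qquad \dot x(0)=\xi .
$$

The solution exists for all $t$ because $\nabla f$ is Lipschitz. The flow of $(x,v)=(x,\dot x)$ has two classical properties.

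- It conserves $H=f(x)+|v|^2/2$, since $\dot H=\nabla f\cdot v-v\cdot\nabla f=0$.
- It conserves volume (Liouville). Indeed, its Jacobian matrix solves $\dot J=\left(\begin{smallmatrix}0&I\\-\nabla^2f&0\end{smallmatrix}\right)J$, and the coefficient has trace zero, so $\det J\equiv1$.

The flow thus preserves the density proportional to $e^{-H}$, which is the density of $(X,\xi)$. Hence

$$
x(t)\sim\pi\quad\text{and}\quad \dot x(t)\sim N(0,I)\qquad\text{for every }t .
$$

**Taylor's formula.** Since $\dddot x=-\nabla^2f(x)\,\dot x$, we have $\|\dddot x(t)\|\le M\sqrt p$ for every $t$. At time $\tau=\sqrt{2h}$, Taylor's formula gives

$$
x(\tau)=X+\tau\xi-\frac{\tau^2}{2}\nabla f(X)+R=T(X)+\tau\xi+R,\qquad R=\int_0^\tau\frac{(\tau-t)^2}{2}\,\dddot x(t)\,dt .
$$

By Minkowski's inequality, $\|R\|\le M\sqrt p\,\tau^3/6=b$. Since $x(\tau)\sim\pi$ and $T(Y)+\tau\xi\sim\nu'$,

$$
W_2(\nu',\pi)\le\|T(X)-T(Y)+R\|\le\gamma\|X-Y\|+b .
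$$

Taking the infimum over couplings proves (2) for smooth $f$.

**Removing smoothness.** Let $f_\varepsilon$ be the convolution of $f$ with a smooth, even probability density supported in the ball of radius $\varepsilon$. Then $f_\varepsilon$ is smooth and satisfies (1) with the same constants. Moreover,

$$
|\nabla f_\varepsilon-\nabla f|\le M\varepsilon,\qquad 0\le f_\varepsilon-f\le M\varepsilon^2/2 .
$$

By the first bound, replacing $f$ by $f_\varepsilon$ moves $\nu'$ by at most $hM\varepsilon$ in $W_2$. By the second, the density $\pi_\varepsilon\propto e^{-f_\varepsilon}$ satisfies $\pi_\varepsilon/\pi\to1$ uniformly. A coupling that leaves the common mass in place then gives

$$
W_2^2(\pi_\varepsilon,\pi)\le2\int|x|^2\,|\pi_\varepsilon-\pi|\,dx\to0 .
$$

So (2) passes to the limit. ∎

## 3. Comparison with the diffusion proof

Section 2 is the entire proof. The table shows what replaces each ingredient of [1].

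| Task | Diffusion proof [1] | Section 2 |
|---|---|---|
| Reference process | Strong solution of a stochastic differential equation | Solution of an ordinary differential equation |
| Invariance of $\pi$ | Quoted from diffusion theory | Proved from conservation of energy and volume |
| $\mathbb E_\pi\lvert\nabla f\rvert^2\le Mp$ | Lemma 2 | Not needed |
| One-step error | Lemma 3, with drift and noise estimated separately and then merged using $h\le2/M$ | One Taylor remainder, valid for every $h>0$ |
| Contraction of $T$ | Lemma 1, by co-coercivity | The standard Jacobian bound, with mollification |

**The constant is within 14% of the best possible.** Take $f(x)=|x|^2/2$ and $m=M=h=1$. Then $\pi=N(0,I)$ and $\nu_1=N(0,2I)$. The triangle inequality in $L^2$ gives $W_2(\nu_1,\pi)\ge(\sqrt2-1)\sqrt p$. The right side of (a) with $K=1$ is $c\sqrt p$. So Theorem 1 is false for every $c<\sqrt2-1\approx0.414$.

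## 4. Two complements

### 4.1 Noisy gradients

The second theorem of [1] concerns the chain

$$
\theta_{k+1}=\theta_k-h\big(\nabla f(\theta_k)+\sigma\zeta_k\big)+\sqrt{2h}\,\xi_{k+1}.
$$

We assume that $\mathbb E[\zeta_k\mid\theta_k]=0$, that $\mathbb E|\zeta_k|^2\le p$, and that $\xi_{k+1}$ is independent of $(\theta_k,\zeta_k)$.

**Theorem 2.** Assume (1) and $0<h<2/M$. The laws $\nu_k$ of this chain satisfy

$$
W_2(\nu_K,\pi)\le\gamma^KW_2(\nu_0,\pi)+\Big(\frac{2h^2p}{1-\gamma}\Big)^{1/2}\Big\{\sigma^2+\frac{2M^2h}{9(1-\gamma)}\Big\}^{1/2}.
$$

The last term in braces equals $\frac29M^2/m$ in case (a), and is at most $\frac49M/(2-Mh)$ in case (b). The bound in [1] has $3.3$ and $6.6$ in place of $\frac29$ and $\frac49$, and the slower rate $(1+\gamma)/2$. It therefore follows from Theorem 2.

*Proof.* Write $w_k=W_2(\nu_k,\pi)$. Run the argument of Section 2 with $Y=\theta_k$ and $\xi=\xi_{k+1}$, drawing $X$ conditionally independently of $(\zeta_k,\xi)$ given $Y$. Then

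$$
x(\tau)-\theta_{k+1}=\big(T(X)-T(Y)+R\big)+h\sigma\zeta_k .
$$

The two terms are orthogonal in $L^2$, because $\mathbb E[\zeta_k\mid X,Y,\xi]=0$. Hence

$$
w_{k+1}^2\le(\gamma w_k+b)^2+h^2\sigma^2p .
$$

Smoothness is removed from this inequality as before.

Put $a_k=\gamma^kw_0+b/(1-\gamma)$ and $d=h\sigma\sqrt{p/(1-\gamma^2)}$. If $w_k\le a_k+d$, then

$$
w_{k+1}^2\le(a_{k+1}+\gamma d)^2+(1-\gamma^2)d^2\le(a_{k+1}+d)^2 .
$$

By induction, $w_K\le\gamma^Kw_0+b/(1-\gamma)+d$. To conclude, apply $(u+v)^2\le2u^2+2v^2$ to the last two terms and use $1-\gamma^2\ge1-\gamma$. ∎

### 4.2 Bias of order $h$

We return to exact gradients. If stochastic calculus is allowed, a different reference process gives the bound of Pedrotti and Whalley [6] without spectral theory or a Poisson equation.

**Theorem 3.** Assume (1) and $0<h\le1/M$. Then

$$
W_2^2(\nu_K,\pi)\le(1-mh)^{2K}\,W_2^2(\nu_0,\pi)+\frac{M^2h^2p}{3m}.
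$$

This replaces the constant $6$ in [6] by $1/\sqrt3\approx0.577$. The example in Section 3 again rules out any constant below $\sqrt2-1$.

The idea is to undo the gradient step by a martingale that is close to the Gaussian noise of LMC. This martingale is a time-dependent variant of the mirror Langevin diffusion [13].

We use Kolmogorov's backward equation in the following form [14, Chapter 5]. Suppose that a symmetric matrix field $\Sigma(s,z)$ and its first two $z$-derivatives are bounded and continuous on $[0,h]\times\mathbb R^p$. Then

$$
dZ_s=\sqrt2\,\Sigma(s,Z_s)\,dB_s \tag{3}
$$

has a unique strong solution. For $\varphi\in C_c^\infty$, the function $u(s,z)=\mathbb E[\varphi(Z_h)\mid Z_s=z]$ is $C^{1,2}$. Its derivatives grow at most polynomially in $z$, uniformly in $s$, and

$$
\partial_su+\operatorname{tr}(\Sigma^2\nabla^2u)=0 .
$$

*Proof of Theorem 3.* Since $1-(1-mh)^2\ge mh$, it suffices to prove the one-step inequality

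$$
W_2^2(\nu',\pi)\le(1-mh)^2\,W_2^2(\nu,\pi)+\tfrac13M^2h^3p. \tag{4}
$$

By continuity in $h$, we may assume $h<1/M$. As in Section 2, we may replace $f$ by $f_\varepsilon$. Its derivatives of every order at least two are bounded, because $\nabla f$ is Lipschitz.

For $0\le r\le h$, let $T_r=\mathrm{id}-r\nabla f$. This is a diffeomorphism, since $r\nabla f$ is a strict contraction. Its Jacobian $I-r\nabla^2f$ has spectrum in $[1-rM,1]$, which stays away from zero. The formula

$$
\Sigma\big(s,T_{h-s}(x)\big)=\big(I-(h-s)\nabla^2f(x)\big)^{1/2}
$$

therefore defines a matrix field satisfying the hypotheses above.

Let $(X,Y)$ be a coupling of $\pi$ and $\nu$, and let $B$ be an independent Brownian motion. Solve (3) from $Z_0=T_h(X)$.

We claim that $Z_h\sim\pi$. Integration by parts gives $\mathbb E[\nabla f(X)\cdot G(X)]=\mathbb E[\operatorname{div}G(X)]$ for the field $G(x)=(\nabla u)(s,T_{h-s}(x))$. With the derivatives of $u$ evaluated at $(s,T_{h-s}(X))$, it follows that

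$$
\frac{d}{ds}\,\mathbb E\,u\big(s,T_{h-s}(X)\big)
=\mathbb E\big[\partial_su+\nabla f(X)\cdot\nabla u\big]
=\mathbb E\big[\partial_su+\operatorname{tr}(\Sigma^2\nabla^2u)\big]=0 .
$$

The Gaussian tails of $\pi$ justify both the differentiation and the integration by parts. Comparing $s=0$ with $s=h$ gives $\mathbb E\varphi(Z_h)=\mathbb E\varphi(X)$, which proves the claim.

Now $Y'=T_h(Y)+\sqrt2B_h$ has law $\nu'$, and

$$
Z_h-Y'=T_h(X)-T_h(Y)+\sqrt2\int_0^h\big(\Sigma(s,Z_s)-I\big)\,dB_s .
$$

Let $g(a)=1-\sqrt{1-a}$. The eigenvalues of $I-\Sigma(h-r,\cdot)$ lie in $[0,g(rM)]$, and the stochastic integral has mean zero given $(X,Y)$. Itô's isometry gives

$$
\|Z_h-Y'\|^2\le(1-mh)^2\|X-Y\|^2+2p\int_0^hg(rM)^2\,dr .
$$

Since $g$ is convex and $g(0)=0$, we have $g(rM)\le hM\,g(r/h)$. Also $\int_0^1g^2=1/6$. The last term is therefore at most $M^2h^3p/3$. Taking the infimum over couplings proves (4). ∎
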